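\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2cm,paper=a4paper]{geometry}

\title{Line Models in Fully Degenerate Environment:\\ Scaling Limits, Jumps and Explosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
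\newcommand{\one}{\mathbf{1}}

\begin{document}
\maketitle

\begin{abstract}
We study the random walk on $\Z^2$ whose conductances are constant along horizontal and vertical lines, and independent from line to line. Deuschel and Elad Altman found its scaling limit when the conductances are stable in one direction and integrable in the other, and left open the case of two heavy tails. We determine exactly when the walk explodes, and we prove a scaling limit throughout the interior of the non-explosive phase. The limit is a time change of two independent FIN diffusions, and it undergoes a second phase transition, which we locate exactly. For a common tail index $\alpha$, the walk explodes if and only if $\alpha<1/3$. For $\alpha\ge 1/2$ it converges in the Skorohod topology to a continuous process. For $1/3<\alpha<1/2$ its finite-dimensional marginals converge to those of a process with jumps, and the conjectured functional convergence fails. We also obtain the scaling limit of the constant speed walk for all indices.
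\end{abstract}

\section{Introduction}

\subsection{Setting and results}

Let $(H(k))_{k\in\Z}$ and $(V(k))_{k\in\Z}$ be two independent i.i.d.\ sequences of positive random variables. The \emph{line model} is the continuous-time walk $X=(X_1,X_2)$ on $\Z^2$, started from $0$, with generator
\[
\mathcal L^\omega f(x)=H(x_2)\big(f(x+e_1)-2f(x)+f(x-e_1)\big)+V(x_1)\big(f(x+e_2)-2f(x)+f(x-e_2)\big).
\]
It is a random conductance model in a stationary ergodic environment. In the plane, such walks satisfy a quenched invariance principle as soon as the conductances and their inverses are integrable, see \cite{Biskup}. Our subject is the case where $H$ and $V$ have heavy tails, of respective indices $\alpha_1,\alpha_2\in(0,1)$. We also allow either family to be integrable, and then set its index to $1$.

For constant $V$, tail and heat kernel estimates were obtained by Deuschel and Fukushima \cite{DF1,DF2}. The closest work to ours is that of Deuschel and Elad Altman \cite{DEA}. Their main result \cite[Theorem 4.3]{DEA} treats the semi-degenerate case, where $H$ has a stable law and $V$ is integrable and bounded below. There $X_2$ rescales to a Brownian motion, and $X_1$ to a Brownian motion run with a Kesten--Spitzer clock \cite{KS}. For two heavy tails, with $\varepsilon_i=(1/\alpha_i-1)/2$, they show that $X$ does not explode if $\varepsilon_1\varepsilon_2<1$, and that $X_i(T)$ is then at most of order $T^{\gamma_i+o(1)}$, where $\gamma_i=\frac{1+\varepsilon_i}{2(1-\varepsilon_1\varepsilon_2)}$. They conjecture explosion for $\varepsilon_1\varepsilon_2>1$. For $\varepsilon_1\varepsilon_2<1$ they conjecture that
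\begin{equation}\label{eq:XT}
X^{(T)}(t):=\big(T^{-\gamma_1}X_1(Tt),\,T^{-\gamma_2}X_2(Tt)\big),\qquad t\ge0,
\end{equation}
converges in the Skorohod topology to a solution of
\begin{equation}\label{eq:conj}
Z_1(t)=B_1\Big(\int_\R L^{Z_2}(t,y)\,\cH(dy)\Big),\qquad Z_2(t)=B_2\Big(\int_\R L^{Z_1}(t,y)\,\cV(dy)\Big).
\end{equation}
Here $B_1,B_2$ are Brownian motions, $\cH,\cV$ are stable random measures, and $L^{Z_i}$ is the occupation density of $Z_i$. Both tightness and the existence of a solution of \eqref{eq:conj} are left open in \cite{DEA}.

Our results are expressed in terms of the exponents
\begin{equation}\label{eq:exponents}
\begin{gathered}
\beta_1:=\frac{\alpha_2}{1+\alpha_2},\qquad \beta_2:=\frac{\alpha_1}{1+\alpha_1},\qquad \kappa:=2\beta_1+2\beta_2-1,\\
\theta_1:=2\beta_1+\beta_2,\qquad \theta_2:=\beta_1+2\beta_2,\qquad \theta:=\max(\theta_1,\theta_2).
\end{gathered}
\end{equation}
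One has $\kappa=\frac{1-\varepsilon_1\varepsilon_2}{(1+\varepsilon_1)(1+\varepsilon_2)}$ and $\gamma_i=\beta_i/\kappa$. Theorems \ref{thm:explosion} and \ref{thm:main} give the following phase diagram.
\begin{center}
\begin{tabular}{l|l|l}
regime & if $\alpha_1=\alpha_2=\alpha$ & behaviour\\ \hline
$\kappa<0$ & $\alpha<1/3$ & explosion\\
$\kappa=0$ & $\alpha=1/3$ & no explosion\\
$\kappa>0$, $\theta<1$ & $1/3<\alpha<1/2$ & marginals converge, limit has jumps, no tightness\\
$\theta\ge1$ & $\alpha\ge1/2$ & functional convergence, continuous limit
\end{tabular}
\end{center}
When $\theta_1,\theta_2>1$ the limit solves \eqref{eq:conj}, so that the conjecture holds as stated. In the third regime the conjectured exponents are correct but the functional convergence is false. The semi-degenerate case lies in the last regime, and our theorem contains \cite[Theorem 4.3]{DEA}, see Remark \ref{rem:DEA}. Theorem \ref{thm:csrw} gives the limit of the constant speed walk, for which \cite{DEA} also has a conjecture.

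The starting point is that, if all rates at $x$ are divided by $V(x_1)H(x_2)$, the two coordinates become \emph{independent} one-dimensional trap models $Y_1,Y_2$. This is a variant of the time changes of \cite{DEA}, where the rates are divided by $V$, or by fractional powers of $H$ and $V$. In time $n$ the walk $Y_i$ moves by $n^{\beta_i}$, and it rescales to the diffusion of Fontes, Isopi and Newman \cite{FIN}. The difficulty is thereby moved to the clock $\int dr/(V(Y_1)H(Y_2))$ which leads back to $X$. We show that it converges after division by $n^\kappa$. Its limit is strictly increasing if $\theta\ge1$, and is locally constant on a dense open set if $\theta<1$.

The threshold $\theta=1$ has a simple heuristic meaning. In a box of size $n^{\beta_1}\times n^{\beta_2}$, the best horizontal line has conductance of order $n^{1-\beta_2}$. To cross the box along it, the walk must spend a time $n^{\theta_1-1}$ on it. If $\theta_1<1$, this is too short for any edge of conductance of order one to be used. When the same holds for vertical lines, the walk can cover macroscopic distances in negligible time inside the network of fast lines. Non-local limits caused by highly conducting fibres are known in deterministic homogenization, see \cite{BT,CS}.

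The convergence of the clock follows a known scheme, in which one mollifies a measure and controls the error through its potential. A general result of this kind is due to Noda \cite{Noda}. What is specific here is the potential estimate, valid in the whole range $\kappa>0$, and the analysis of the intervals of constancy of the limit.

\subsection{Outline of the article}

Section 2 states the assumptions and decouples the walk. Section 3 proves the explosion criterion. Section 4 contains the scaling limits. Four technical lemmas are proved in the Appendix, Section 5.

\subsection{Notations}

We write $\PP,\EE$ for the law of the environment, $P,E$ for quenched laws (with a subscript if the starting point is not $0$), and $\mathbf P,\mathbf E$ for annealed laws. Brownian motions have variance $2t$ at time $t$. Local times are occupation densities with respect to $dt$. The inverse of a non-decreasing function is $f^{-1}(t):=\inf\{s:f(s)>t\}$. Spaces of c\`adl\`ag paths on $[0,\infty)$ carry the Skorohod $J_1$ topology unless we say otherwise. Constants $c,C>0$ may change from line to line.

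\section{The model}

It is convenient to put $w_1:=V$ and $w_2:=H$, so that $w_i$ is a function of the $i$-th coordinate. When only one coordinate is involved we drop the subscript and write $\alpha$ for the index of $w$. Thus $\beta=\alpha/(1+\alpha)$, that is, $\alpha(1-\beta)=\beta$. The following is assumed throughout.

\begin{assumption}\label{ass}
Each of the two families $w=V$ and $w=H$ satisfies:
\begin{enumerate}
\item \textbf{Hypothesis (H1)}: $\EE[w(0)^{-p}]<\infty$ for all $p>0$.
\item \textbf{Hypothesis (H2)}: either $\PP(w(0)>L)\sim c_wL^{-\alpha}$ as $L\to\infty$, with $\alpha\in(0,1)$ and $c_w>0$, or $c_w:=\EE[w(0)]<\infty$, in which case $\alpha:=1$.
\end{enumerate}
\end{assumption}

The limiting environment is a pair of independent random measures $\mu_1=\cV$ and $\mu_2=\cH$ on $\R$. If $\alpha<1$, then $\mu=\sum_jz_j\delta_{y_j}$, where $(y_j,z_j)$ is a Poisson process on $\R\times(0,\infty)$ with intensity $c_w\alpha z^{-1-\alpha}dy\,dz$. This is the Stieltjes measure of a two-sided stable subordinator. If $\alpha=1$, then $\mu(dy)=c_w\,dy$.

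\subsection{A time change which decouples the coordinates}

Given the environment, let $Y_1,Y_2$ be independent walks on $\Z$, where $Y_i$ jumps from $k$ to each neighbour at rate $1/w_i(k)$. They do not explode, because their jump chains are recurrent. Put $Y:=(Y_1,Y_2)$ and
\[
U(s):=\int_0^s\frac{dr}{V(Y_1(r))\,H(Y_2(r))}.
\]

\begin{lemma}\label{lem:decouple}
The walk $X$, up to its explosion time $\zeta$, can be realised as $X=Y\circ U^{-1}$, with $\zeta=U(\infty)$.
\end{lemma}

\begin{proof}
The time change keeps the jump chain of $Y$ and multiplies its rates at $x$ by $V(x_1)H(x_2)$. The horizontal rate $1/V(x_1)$ becomes $H(x_2)$, and the vertical rate $1/H(x_2)$ becomes $V(x_1)$.
\end{proof}

\subsection{Rescaled environments}

For real $n\ge1$ let $h_i:=n^{-\beta_i}$, and set
\[
\lambda_i^n:=h_i\sum_{k\in\Z}\delta_{h_ik},\qquad \mu_i^n:=n^{\beta_i-1}\sum_{k\in\Z}w_i(k)\,\delta_{h_ik},\qquad \rho_i^n:=\frac{d\lambda^n_i}{d\mu^n_i}.
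\]
As in \cite{FIN,DEA}, we may use a different copy of the environment for each $n$.

\begin{definition}
A deterministic family $(\mu_1^n,\mu_2^n)$, indexed by an unbounded set of values of $n$, is \emph{admissible} with limit $(\mu_1,\mu_2)$ if, for $i=1,2$:
\begin{enumerate}
\item[(E1)] $\mu_i^n\to\mu_i$ vaguely as $n\to\infty$;
\item[(E2)] for all $R\ge1$ and $b\in(0,\beta_i)$ there is $c>0$ such that $\mu_i^n(I)\ge c|I|^{1/b-1}$ for all $n$ and all closed intervals $I\subset[-R,R]$ of length $|I|\ge h_i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:coupling}
\begin{enumerate}
\item Every sequence $n\to\infty$ has a subsequence along which the pairs $(\mu_1^n,\mu_2^n)$ and $(\cV,\cH)$ can be coupled so that the family is a.s.\ admissible with limit $(\cV,\cH)$.
\item Suppose that, for each $i$, either $\mu_i$ is stable and $\mu_i^n(\{y\})=\mu_i((y,y+h_i])$ for $y\in h_i\Z$, or $w_i$ is integrable, bounded below and the same for all $n$. Then the whole family, indexed by $n\ge 1$, is a.s.\ admissible.
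\end{enumerate}
\end{lemma}

The proof is in Section \ref{app:volume}. For functionals $\Xi^T$ of the walk, we write $\Xi^T\Longrightarrow\Xi$ if the quenched law of $\Xi^T$, seen as a random probability measure, converges in distribution to the conditional law of $\Xi$ given $(\cV,\cH)$. This implies annealed convergence in law. To prove it, it is enough to show that the quenched laws converge a.s.\ in any coupling as in the first part of the lemma.

\subsection{Convergence of the decoupled walk}

Define $Y_i^n(s):=h_iY_i(ns)$ and
\begin{equation}\label{eq:rescaled}
\begin{split}
Q_i^n(s)&:=\int_0^s\rho_i^n(Y_i^n(r))\,dr=n^{-2\beta_i}\int_0^{ns}\frac{dr}{w_i(Y_i(r))},\\
U^n(s)&:=\int_0^s\rho_1^n(Y_1^n(r))\,\rho_2^n(Y_2^n(r))\,dr=n^{-\kappa}U(ns).
\end{split}
\end{equation}
The walk $Y_i^n$ jumps from $y$ to each of $y\pm h_i$ at rate $1/(h_i\mu_i^n(\{y\}))$, and is reversible for $\mu_i^n$.

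Let $B_1,B_2$ be independent Brownian motions, independent of the environments, and let
\[
\Sigma_i(u):=\int_\R L^{B_i}(u,y)\,\mu_i(dy),\qquad \sigma_i:=\Sigma_i^{-1},\qquad \cY_i:=B_i\circ\sigma_i .
\]
Since $\mu_i$ has full support, $\Sigma_i$ and $\sigma_i$ are increasing homeomorphisms of $[0,\infty)$. If $\mu_i$ is stable, $\Sigma_i$ is a Kesten--Spitzer process and $\cY_i$ is a FIN diffusion. Define $\Sigma_i^n,\sigma_i^n$ in the same way from $\mu_i^n$. Following Stone \cite{Stone} and \cite{FIN}, we realise $Y^n_i$ as $B_i\circ\sigma_i^n$. This process has the right rates, because the local time of $B_i$ at $0$ before it hits $\pm h_i$ is exponential with mean $h_i/2$.

\begin{lemma}\label{lem:stone}
Along an admissible family, $P$-a.s., $Y_i^n\to\cY_i$ and $Q_i^n\to\sigma_i$ locally uniformly.
\end{lemma}

\begin{proof}
The function $L^{B_i}(u,\cdot)$ is continuous with compact support, so $\Sigma_i^n\to\Sigma_i$ pointwise by (E1). By monotonicity $\sigma_i^n\to\sigma_i$ locally uniformly, which gives the first claim. Next, $Q_i^n(s)=\int L^{B_i}(\sigma_i^n(s),y)\,\lambda_i^n(dy)$. These Riemann sums converge locally uniformly to $\int L^{B_i}(\sigma_i(s),y)\,dy=\sigma_i(s)$.
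\end{proof}

\section{Explosion and non-explosion}

\begin{theorem}\label{thm:explosion}
If $\kappa<0$, then $\mathbf E[\zeta]<\infty$. If $\kappa\ge0$, then $\zeta=\infty$ $\mathbf P$-a.s.
\end{theorem}

\begin{remark}
For $\kappa>0$ and conductances bounded below, non-explosion is \cite[Proposition 3.1]{DEA}, where less is assumed on the tails. Our proof is different and covers $\kappa=0$. It adapts to the space of environments the cut-off criteria for recurrence and conservativeness of \cite[Section 1.6]{FOT}.
\end{remark}

\begin{proof}
\textbf{First case: $\kappa<0$.} Then $\alpha_1,\alpha_2<1$. Lemma \ref{lem:annealed} of the Appendix gives $\mathbf E[1/w_i(Y_i(t))]\le C(1+t)^{2\beta_i-1}$. By Lemma \ref{lem:decouple} and independence,
\[
\mathbf E[\zeta]\le C\int_0^\infty(1+t)^{\kappa-1}dt<\infty.
\]

\textbf{Second case: $\kappa\ge0$.} The field $\varphi(x):=E_x[e^{-\zeta}]\in[0,1]$ is stationary and solves $\mathcal L^\omega\varphi=\varphi$. We must show that it vanishes. Write $\nabla_if(x)=f(x+e_i)-f(x)$. Inside $\EE$, fields are evaluated at the origin. We first claim that
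\begin{equation}\label{eq:finite.energy}
\EE\big[H(\nabla_1\varphi)^2+V(\nabla_2\varphi)^2\big]\le4 .
\end{equation}
For a box $\Lambda$ with exit time $\tau_\Lambda$, the function $g_\Lambda(x):=1-E_x[e^{-\tau_\Lambda}]$ vanishes outside $\Lambda$ and solves $-\mathcal L^\omega g_\Lambda=1-g_\Lambda$ in $\Lambda$. Hence
\[
\sum_{x\in\Z^2}\big[H(x_2)(\nabla_1g_\Lambda(x))^2+V(x_1)(\nabla_2g_\Lambda(x))^2\big]=\sum_{x\in\Lambda}g_\Lambda(x)(1-g_\Lambda(x))\le\#\Lambda .
\]
For $\Lambda=[-2m,2m]^2$ there is therefore a site $x_m\in[-m,m]^2$ whose term on the left has expectation at most $4$. Translate $x_m$ to the origin. The boxes $\Lambda-x_m$ contain $[-m,m]^2$, so $g_{\Lambda-x_m}\to1-\varphi$ pointwise as $m\to\infty$. Fatou's lemma gives \eqref{eq:finite.energy}.

Now fix $\delta>0$ and define $\chi(x):=\chi_1(x_1)\chi_2(x_2)$, where
\[
\chi_i(k):=1\wedge\frac{\operatorname{dist}(k,\{j:w_i(j)>n^{1-\beta_i}\})}{\delta n^{\beta_i}} .
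\]
By (H2), $\PP(w_i>n^{1-\beta_i})\le Cn^{-\beta_i}$ and $\EE[w_i;\,w_i\le n^{1-\beta_i}]\le Cn^{1-2\beta_i}$. The first bound gives $\limsup_n\PP(\chi(0)\ne1)\le C\delta$. Since $|\nabla_1\chi(0)|\le\delta^{-1}n^{-\beta_1}\one_{\{H(0)\le n^{1-\beta_2}\}}$, the second gives
\[
\EE[H(\nabla_1\chi)^2]\le C\delta^{-2}n^{-\kappa}\le C\delta^{-2}.
\]
Both $H$ and $V$ are bounded where $\chi\ne0$, so we may sum by parts using stationarity:
\[
\EE[\chi\varphi]=\EE[\chi\,\mathcal L^\omega\varphi]=-\EE[H\,\nabla_1\chi\,\nabla_1\varphi]-\EE[V\,\nabla_2\chi\,\nabla_2\varphi].
\]
For any $M>0$, the Cauchy--Schwarz inequality on $\{H>M\}$ yields
\[
\big|\EE[H\,\nabla_1\chi\,\nabla_1\varphi]\big|\le M\delta^{-1}n^{-\beta_1}+C\delta^{-1}\,\EE\big[H(\nabla_1\varphi)^2;\,H>M\big]^{1/2}.
\]
By \eqref{eq:finite.energy} this tends to $0$ as $n\to\infty$ and then $M\to\infty$. The term with $V$ is symmetric. Since $\EE[\varphi]\le\EE[\chi\varphi]+\PP(\chi(0)\neq1)$, we get $\EE[\varphi]\le C\delta$ for every $\delta>0$.
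\end{proof}

\section{Scaling limit results}

Until Section \ref{sec:csrw} we assume $\kappa>0$.

\subsection{The result}

The limiting clock is formally $\int_0^s\frac{dy}{d\mu_1}(\cY_1)\frac{dy}{d\mu_2}(\cY_2)\,dr$. To define it, let $\eta\in(0,1]$, consider the partition of unity $\psi_k(y):=(1-|y/\eta-k|)_+$, $k\in\Z$, and put
\begin{equation}\label{eq:mollified}
\rho_{i,\eta}:=\sum_{k\in\Z}\frac{\int\psi_k\,dy}{\int\psi_k\,d\mu_i}\,\psi_k,\qquad \cU_\eta(s):=\int_0^s\rho_{1,\eta}(\cY_1(r))\,\rho_{2,\eta}(\cY_2(r))\,dr .
\end{equation}
By Proposition \ref{prop:clock} below, $\cU_{2^{-k}}$ converges a.s.\ as $k\to\infty$ to a continuous, non-decreasing, unbounded process $\cU$. We set
\begin{equation}\label{eq:Z}
\Delta_i:=\sigma_i\circ\cU^{-1},\qquad Z:=\cY\circ\cU^{-1}=(B_1\circ\Delta_1,\,B_2\circ\Delta_2).
\end{equation}
Along with $X^{(T)}$ from \eqref{eq:XT}, we consider
\[
A^{(T)}(t):=\Big(T^{-2\gamma_1}\int_0^{Tt}H(X_2(s))\,ds,\ T^{-2\gamma_2}\int_0^{Tt}V(X_1(s))\,ds\Big).
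\]

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold, with $\kappa>0$.
\begin{enumerate}
\item For all $t_1,\dots,t_m\ge0$, as $T\to\infty$,
\[
\big(X^{(T)}(t_j),A^{(T)}(t_j)\big)_{j\le m}\Longrightarrow\big(Z(t_j),\Delta(t_j)\big)_{j\le m}.
\]
For each $t>0$, $Z_1(t)$ and $Z_2(t)$ are a.s.\ non-zero.
\item If $\theta\ge1$, then $(Z,\Delta)$ is a.s.\ continuous, and $(X^{(T)},A^{(T)})\Longrightarrow(Z,\Delta)$ in $D([0,\infty),\R^4)$. If $\theta_1>1$, then $Z_2$ has a jointly continuous occupation density and
\[
\Delta_1(t)=\int_\R L^{Z_2}(t,y)\,\cH(dy),\qquad t\ge0.
\]
If $\theta_2>1$, the same holds for $Z_1,\Delta_2,\cV$. In particular $Z$ solves \eqref{eq:conj} when $\theta_1,\theta_2>1$.
\item If $\theta<1$, then a.s.\ $Z_1$ never visits an atom of $\cV$ and $Z_2$ never visits an atom of $\cH$. Each $Z_i$ has infinitely many jumps in $[0,t]$ for every $t>0$, and each $\Delta_i$ increases only by jumps. The annealed laws of $X_i^{(T)}$ are not tight along any sequence $T\to\infty$, in either the $J_1$ or the $M_1$ topology.
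\end{enumerate}
If the environments are coupled so as to be a.s.\ admissible, with $n=T^{1/\kappa}$, then the quenched laws in 1 and 2 converge almost surely.
\end{theorem}

\begin{remark}\label{rem:DEA}
Suppose that $V$ is integrable. Then $\beta_1=1/2$, so $\theta_1>1$, $\gamma_2=1/2$ and $\gamma_1=\frac14+\frac1{4\alpha_1}$. Moreover $\rho_{1,\eta}=1/c_V$, and $\rho_{2,\eta}\,d\mu_2\to dy$ vaguely as $\eta\to0$. Hence
\[
c_V\,\cU_\eta(s)=\int L^{B_2}(\sigma_2(s),y)\,\rho_{2,\eta}(y)\,\mu_2(dy)\longrightarrow\sigma_2(s),
\]
so that $Z_2(t)=B_2(c_Vt)$ and $Z_1(t)=B_1(\int L^{Z_2}(t,y)\,\cH(dy))$. With $c_V=1$ and the coupling in the second part of Lemma \ref{lem:coupling}, this is \cite[Theorem 4.3]{DEA}.
\end{remark}

\begin{remark}
We do not prove that solutions of \eqref{eq:conj} are unique; the limit is identified by \eqref{eq:Z}. We claim no local time formula for $\Delta_i$ when $\theta_i\le1$, and no scaling limit for $X$ when $\kappa=0$.
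\end{remark}

\subsection{Convergence of the clock}

Fix an admissible family, $R,S\ge2$ and $b_i\in(0,\beta_i)$. Constants may depend on these data but not on $n$. Let $\tau_R^n$ and $\tau_R$ be the exit times of $Y^n$ and $\cY$ from $(-R,R)^2$. Almost surely $\tau_R\to\infty$ as $R\to\infty$, and by Lemma \ref{lem:stone},
\begin{equation}\label{eq:exit}
S\wedge\tau_{R-1}<\tau_R^n\qquad\text{for all large }n.
\end{equation}
For $\eta\ge h_1\vee h_2$, define $\rho_{i,\eta}^n$ and $U_\eta^n$ as in \eqref{eq:mollified}, with $\lambda_i^n,\mu_i^n,Y_i^n$ in place of $dy,\mu_i,\cY_i$. Let $p_t^i(x,y)$ be the transition density, with respect to $\mu_i^n$, of $Y_i^n$ killed on leaving $(-R,R)$. We extend it by $0$ to the rest of $h_i\Z$, and put
\[
q_t^i(x):=\int p_t^i(x,y)\,\lambda_i^n(dy),\qquad q_t^{i,\eta}(x):=\int p_t^i(x,y)\,\rho_{i,\eta}^n(y)\,\mu_i^n(dy).
\]
These are the expectations of $\rho_i^n$ and of $\rho^n_{i,\eta}$ at time $t$ under the killed walk. The next lemma is proved in Section \ref{app:kernel}. It holds whatever the sign of $\kappa$.

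\begin{lemma}\label{lem:kernel}
For $t\in(0,S]$, $x,y,y'\in h_i\Z$ and $h_1\vee h_2\le\eta\le1$,
\begin{align}
p_t^i(x,y)&\le Ct^{b_i-1}, & |p_t^i(x,y)-p_t^i(x,y')|&\le Ct^{b_i/2-1}|y-y'|^{1/2},\label{eq:p}\\
q_t^i(x)&\le Ct^{2b_i-1}, & |q_t^i(x)-q_t^{i,\eta}(x)|&\le Ct^{2b_i-1}\big(1\wedge\eta t^{-b_i}\big).\label{eq:q}
\end{align}
\end{lemma}

\begin{proposition}\label{prop:clock}
\begin{enumerate}
\item $P$-a.s., $\cU_{2^{-k}}$ converges locally uniformly to a process $\cU$. Moreover $U^n\to\cU$ locally uniformly, in $P$-probability.
\item If $F\subset\R^2$ is closed and Lebesgue-null, then $\int_0^\infty\one_F(\cY)\,d\cU=0$ $P$-a.s.
\item Under $\mathbf P$, for all $a>0$, $\big(a^{-\beta_1}\cY_1(a\,\cdot),a^{-\beta_2}\cY_2(a\,\cdot),a^{-\kappa}\cU(a\,\cdot)\big)$ has the law of $(\cY,\cU)$. Almost surely, $\cU(s)>0$ for all $s>0$, and $\cU(\infty)=\infty$.
\end{enumerate}
\end{proposition}

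\begin{proof}
1. Choose the $b_i$ so that $\kappa':=2b_1+2b_2-1>0$, and note that $\kappa'<1$ and $b_i<1/2$. By independence of the coordinates and \eqref{eq:q}, for $s\le S$,
\[
\big|E_x[(U^n-U_\eta^n)(s\wedge\tau_R^n)]\big|=\Big|\int_0^s\big(q_t^1q_t^2-q_t^{1,\eta}q_t^{2,\eta}\big)dt\Big|\le C\int_0^St^{\kappa'-1}\big(\eta t^{-1/2}\big)^{\kappa'}dt\le C\eta^{\kappa'} .
\]
In the same way $E_x[(U^n+U_\eta^n)(S\wedge\tau_R^n)]\le C$. Lemma \ref{lem:AF} of the Appendix then gives
\begin{equation}\label{eq:clock.error}
E\Big[\sup_{s\le S\wedge\tau_R^n}|U^n(s)-U_\eta^n(s)|\Big]\le C\eta^{\kappa'/2},\qquad E\big[U^n(S\wedge\tau_R^n)^2\big]\le C.
\end{equation}
For fixed $\eta$, (E1) implies that $\rho_{i,\eta}^n\to\rho_{i,\eta}$ locally uniformly. Thus $U_\eta^n\to\cU_\eta$ locally uniformly, a.s. By \eqref{eq:exit}, \eqref{eq:clock.error} and Fatou's lemma,
\[
E\Big[\sup_{s\le S\wedge\tau_{R-1}}|\cU_\eta(s)-\cU_{\eta/2}(s)|\Big]\le C\eta^{\kappa'/2}.
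\]
This is summable along $\eta=2^{-k}$. As $R$ and $S$ are arbitrary, $\cU$ exists. Letting $n\to\infty$ and then $\eta=2^{-k}\to0$ in \eqref{eq:clock.error} shows that $U^n\to\cU$.

2. Let $\phi:\R^2\to[0,1]$ be continuous with compact support, and $\delta\in(0,1)$. We use \eqref{eq:q} for $t\le\delta$ and \eqref{eq:p} for $t>\delta$ to get
\[
E\int_0^{S\wedge\tau_R^n}\phi(Y^n)\,dU^n\le C\delta^{\kappa'}+C\delta^{-2}\int\phi\,d(\lambda_1^n\otimes\lambda_2^n).
\]
By Fatou's lemma, $E\int_0^{S\wedge\tau_{R-1}}\phi(\cY)\,d\cU\le C\delta^{\kappa'}+C\delta^{-2}\int\phi\,dy$. Let $\phi$ decrease to the indicator of $F\cap[-R,R]^2$, and then let $\delta\to0$.

3. By Lemmas \ref{lem:coupling} and \ref{lem:stone} and by part 1, the annealed law of $(Y^n,U^n)$ converges to that of $(\cY,\cU)$. Replacing $n$ by $an$ in \eqref{eq:rescaled} gives the self-similarity.

Next we show that $P(\cU(2)>0)>0$. Take $R$ so large that $P(\tau_R^n>2)\ge1/2$ for large $n$. For $t\in[1,2]$ we then have $\max_yp_t^i(0,y)\ge1/(2\mu_i^n([-R,R]))\ge c$. By the H\"older bound in \eqref{eq:p}, $p^i_t(0,\cdot)\ge c/2$ within a fixed distance of its maximum, so $q_t^i(0)$ is bounded below. Hence $E[U^n(2\wedge\tau_R^n)]$ is bounded below. By \eqref{eq:clock.error} and the Paley--Zygmund inequality, $P(U^n(2)\ge c')\ge c'$ for some $c'>0$, and this bound passes to the limit.

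By self-similarity $\mathbf P(\cU(s)>0)$ does not depend on $s>0$. It is thus the probability of the event $\{\cU(s)>0\text{ for all }s>0\}$, and it is positive. Let $\delta>0$. As long as $\sigma_i\le\delta$ and $|\cY_i|\le\delta/2$ for both $i$, the processes $\cU_\eta$ with $\eta<\delta/4$ are determined by the $B_i$ on $[0,\delta]$ and the $\mu_i$ on $[-\delta,\delta]$. So our event belongs, up to a null set, to the germ $\sigma$-field at $0$ of the L\'evy process $u\mapsto\big(B_i(u),\mu_i((0,u]),\mu_i([-u,0))\big)_{i=1,2}$. By Blumenthal's law it has probability one. Finally $\cU(s)$ has the law of $s^\kappa\cU(1)$, whence $\cU(\infty)=\infty$.
\end{proof}

It remains to decide whether $\cU$ is strictly increasing.

\subsection{Case $\theta>1$}

\begin{proposition}\label{prop:super}
Assume $\theta_1>1$. Almost surely there is a continuous function $\Lambda$ on $[0,\infty)\times\R$, non-decreasing in its first variable, such that for all $s\ge0$ and $\phi\in C_c(\R)$,
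\begin{equation}\label{eq:Lambda}
\int_0^s\phi(\cY_2)\,d\cU=\int\phi(y)\Lambda(s,y)\,dy,\qquad \sigma_1(s)=\int\Lambda(s,y)\,\mu_2(dy).
\end{equation}
Furthermore $\cU$ is strictly increasing. The symmetric statement holds if $\theta_2>1$.
\end{proposition}

\begin{proof}
Choose the $b_i$ so that $\vartheta:=2b_1+b_2-1>0$. For $y\in h_2\Z$ put
\[
\Lambda^n(s,y):=\frac1{\mu_2^n(\{y\})}\int_0^{s\wedge\tau_R^n}\rho_1^n(Y_1^n(r))\,\one_{\{Y_2^n(r)=y\}}\,dr,
\]
and interpolate linearly in $y$. For $s\le\tau_R^n$ we have
\begin{equation}\label{eq:Lambda.n}
\int_0^s\phi(Y_2^n)\,dU^n=\int\phi(y)\Lambda^n(s,y)\,\lambda_2^n(dy),\qquad Q_1^n(s)=\int\Lambda^n(s,y)\,\mu_2^n(dy).
\end{equation}
For $y\in h_2\Z$ and $s\le S$, Lemma \ref{lem:kernel} gives $E_x[\Lambda^n(s,y)]=\int_0^sq_t^1(x_1)p_t^2(x_2,y)\,dt\le Cs^\vartheta$. Taking a geometric mean of the two bounds in \eqref{eq:p}, we also get
\[
\big|E_x[\Lambda^n(s,y)-\Lambda^n(s,y')]\big|\le C\int_0^St^{\vartheta-1}\big(|y-y'|\,t^{-b_2}\big)^{\vartheta/2}dt\le C|y-y'|^{\vartheta/2}.
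\]
By Lemma \ref{lem:AF} and the Markov property, for all $p\ge1$ and $s,s'\le S$,
\[
\|\Lambda^n(s,y)-\Lambda^n(s',y')\|_{L^p(P)}\le C_p\big(|s-s'|^\vartheta+|y-y'|^{\vartheta/4}\big).
\]
Kolmogorov's criterion shows that $\Lambda^n$ is tight in $C([0,S]\times[-R-1,R+1])$. Take a subsequential limit $\Lambda$ in law, jointly with $(Y^n,U^n,Q_1^n)$. By \eqref{eq:exit} and \eqref{eq:Lambda.n}, it satisfies \eqref{eq:Lambda} for $s\le S\wedge\tau_{R-1}$. The first identity determines the continuous function $\Lambda$ from $(\cY,\cU)$. The functions obtained for different $R,S$ are therefore consistent, and define $\Lambda$ for all times.

If $\cU(s)=\cU(s')$ with $s<s'$, the continuous function $\Lambda(s',\cdot)-\Lambda(s,\cdot)$ vanishes by the first identity in \eqref{eq:Lambda}. The second one gives $\sigma_1(s)=\sigma_1(s')$, which is impossible.
\end{proof}

\subsection{Case $\theta=1$}

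Here the loss $b_i<\beta_i$ in Lemma \ref{lem:kernel} is too costly. We use instead an annealed bound, and compare the time spent on a fast line with the time spent near it, averaged over many scales.

\begin{proposition}\label{prop:critical}
If $\theta=1$, then $\cU$ is a.s.\ strictly increasing.
\end{proposition}

\begin{proof}
By symmetry assume $\theta_1=1\ge\theta_2$. Then $\beta_2\le\beta_1<1/2$, so both families are heavy-tailed. We work under $\mathbf P$, along a sequence coupled as in Lemma \ref{lem:coupling}. Fix $0<s_0<s_1$, $R\ge2$, $\epsilon\in(0,1)$ and $N\in\mathbb N$, and let $n$ be so large that $h_2\le2^{-N}$. In this proof constants are deterministic and do not depend on $n$ or $N$. They depend on $\epsilon$ only where indicated.

Let $\cD:=\{y\in(-R,R):\mu_2^n(\{y\})\ge\epsilon\}$. By (H2),
\begin{equation}\label{eq:deep}
\EE[\#\cD]\le C_\epsilon,\qquad\EE\big[\mu_2^n((-R,R)\setminus\cD)\big]\le C\epsilon^{1-\alpha_1}.
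\end{equation}
For $y\in h_2\Z$ let $\pi_{y,k}$ be the uniform probability on $(y,y+2^{-k}]\cap h_2\Z$, and put $\nu_y:=\delta_y-\frac1N\sum_{k=1}^N\pi_{y,k}$. Let $\lambda$ be the restriction of $\lambda_1^n$ to $(-R,R)$.

\textbf{Step 1: an energy bound.} Let $\bar p_t^{\,i}$ be the transition density of $Y_i^n$ without killing. For a finitely supported signed measure $\nu$ on $h_i\Z$, define the Hilbert norm $\|\nu\|_t^2:=\iint\bar p_t^{\,i}\,d\nu\,d\nu$. We claim that
\begin{equation}\label{eq:energy}
\EE\Big[\sum_{y\in\cD}\int_0^{s_1}\|\lambda\|_t^2\,\|\nu_y\|_t^2\,dt\Big]\le\frac{C_\epsilon}N.
\end{equation}
In terms of the kernel of Lemma \ref{lem:annealed}, $\bar p_t^{\,i}(h_ix,h_iy)=n^{1-\beta_i}\mathsf p_{nt}(x,y)$. That lemma therefore gives
\[
\EE\|\lambda\|_t^2\le Ct^{2\beta_1-1},\qquad\EE\big[\|\pi_{y,k}\|_t^2\,\big|\,y\in\cD\big]\le C2^kt^{2\beta_2-1}.
\]
For $y\in\cD$ and $t\le s_1$ we also have $\|\delta_y\|_t^2\le1/\epsilon\le C_\epsilon2^kt^{2\beta_2-1}$.

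For a second bound, let $\nu=\delta_y-\pi_{y,k}$ and $g=\int\bar p_t^{\,2}(x,\cdot)\,\nu(dx)$. With $\cE$ the Dirichlet form of \eqref{eq:resistance}, the spectral theorem gives $\cE(g)\le\|\nu\|_t^2/t$. Hence $\|\nu\|_t^2=\int g\,d\nu\le(2^{-k}/t)^{1/2}\|\nu\|_t$, that is, $\|\nu\|_t^2\le2^{-k}/t$. Writing $m(z):=\min(z,1/z)^{1/2}$, the two bounds combine into
\[
\EE\big[\|\delta_y-\pi_{y,k}\|_t^2\,\big|\,y\in\cD\big]\le C_\epsilon\,t^{\beta_2-1}m(2^kt^{\beta_2})^2 .
\]
Since $\sup_{z>0}\sum_{k\in\Z}m(2^kz)<\infty$, Minkowski's inequality yields
\[
\EE\big[\|\nu_y\|_t^2\,\big|\,y\in\cD\big]\le\frac{C_\epsilon}{N^2}\,t^{\beta_2-1}\sum_{k=1}^Nm(2^kt^{\beta_2}).
\]
Now $\|\lambda\|_t$ is independent of $\mu_2^n$, and $t^{2\beta_1-1}t^{\beta_2-1}=1/t$. The integral $\int_0^\infty m(2^kt^{\beta_2})\,dt/t$ is finite and does not depend on $k$. With \eqref{eq:deep} this proves \eqref{eq:energy}.

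\textbf{Step 2: comparison of $Q_1^n$ and $U^n$.} For $\Gamma\ge1$, let $\mathcal G_n$ be the event that $\mu_2^n((-R,R))$, $q_t^1$, $p_t^1$ and $p_t^2$ are all bounded by $\Gamma$ for $t\in[s_0,s_1]$. It depends only on the environment. Put $\mathcal A_n:=\mathcal G_n\cap\{\tau_R^n>s_1\}$. By \eqref{eq:exit} and Lemma \ref{lem:kernel}, $\limsup_n\mathbf P(\mathcal A_n^c)$ tends to $0$ as $\Gamma\to\infty$ and then $R\to\infty$. From now on constants may depend on $\Gamma$. Define
\[
W_y:=\int_{s_0}^{s_1}\frac{d\lambda}{d\mu_1^n}(Y_1^n)\,\frac{d\nu_y}{d\mu_2^n}(Y_2^n)\,dr,\qquad
\mathcal R:=\int_{s_0}^{s_1}\rho_1^n(Y_1^n)\one_{\{Y_2^n\notin\cD\}}\,dr+\sum_{y\in\cD}\mu_2^n(\{y\})\,|W_y| .
\]
Split the integral defining $Q_1^n$ according to the value of $Y_2^n$, and use $\delta_y\le\nu_y+2^{N+1}\lambda_2^n$ for $y\in\cD$. On $\mathcal A_n$ this gives
\begin{equation}\label{eq:compare}
Q_1^n(s_1)-Q_1^n(s_0)\le\Gamma2^{N+1}\big(U^n(s_1)-U^n(s_0)\big)+\mathcal R .
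\end{equation}
On $\mathcal G_n$, the Markov property at $s_0$ and the invariance of $\mu_1^n\otimes\mu_2^n$ show that
\[
E[W_y^2;\,\tau_R^n>s_0]\le2s_1\Gamma^2\int_0^{s_1}\|\lambda\|_t^2\,\|\nu_y\|_t^2\,dt .
\]
Still on $\mathcal G_n$, the sum in $\mathcal R$ is at most $\Gamma(\sum_{y\in\cD}W_y^2)^{1/2}$. The integral in $\mathcal R$, restricted to $\{\tau_R^n>s_1\}$, has quenched mean at most $s_1\Gamma^2\mu_2^n((-R,R)\setminus\cD)$. By \eqref{eq:deep} and \eqref{eq:energy}, we obtain $\mathbf E[\mathcal R;\mathcal A_n]\le C\epsilon^{1-\alpha_1}+C_\epsilon N^{-1/2}$. Letting $n\to\infty$ in \eqref{eq:compare}, we get for every $\delta>0$
\[
\mathbf P\big(\cU(s_1)=\cU(s_0),\ \sigma_1(s_1)-\sigma_1(s_0)>2\delta\big)\le\limsup_n\mathbf P(\mathcal A_n^c)+\frac{C\epsilon^{1-\alpha_1}+C_\epsilon N^{-1/2}}\delta .
\]
Let successively $N\to\infty$, $\epsilon\to0$, $\Gamma\to\infty$, $R\to\infty$ and $\delta\to0$. As $\sigma_1$ is strictly increasing, $\cU(s_1)>\cU(s_0)$ a.s. It suffices to apply this to all rational $s_0<s_1$.
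\end{proof}

\subsection{Case $\theta<1$}

We first record two properties of $\cY$.

\begin{lemma}\label{lem:Y}
For almost every environment the following holds. $P$-a.s., $\cY_i$ is locally H\"older continuous of every order less than $\beta_i$. For all $R$ and $0<s_0<S$ there is $C$ such that, for all $t\in[s_0,S]$ and all Borel sets $G\subset\R^2$,
\begin{equation}\label{eq:density}
P(\cY(t)\in G,\ t\le\tau_R)\le C\,(\mu_1\otimes\mu_2)(G).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:q}, $E_x[Q_i^n(s\wedge\tau_R^n)]\le Cs^{2b_i}$. By Lemma \ref{lem:AF} and the Markov property, the increment of $Q_i^n(\cdot\wedge\tau_R^n)$ over $[s,s']\subset[0,S]$ has $L^p$ norm at most $C_p(s'-s)^{2b_i}$. By \eqref{eq:exit} and Fatou's lemma the same is true of $\sigma_i(\cdot\wedge\tau_{R-1})$. Kolmogorov's criterion shows that $\sigma_i$ is locally H\"older of every order less than $2\beta_i$, which gives the claim for $\cY_i=B_i\circ\sigma_i$. Next, for non-negative $\phi\in C_c(\R^2)$, \eqref{eq:p} gives $E[\phi(Y^n(t));\,t<\tau_{R+1}^n]\le C\int\phi\,d(\mu_1^n\otimes\mu_2^n)$. Letting $n\to\infty$ proves \eqref{eq:density}.
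\end{proof}

\begin{proposition}\label{prop:sub}
Assume $\theta<1$. Almost surely, for every $s>0$ such that $\cY_i(s)$ is an atom of $\mu_i$ for some $i\in\{1,2\}$, the clock $\cU$ is constant in a neighbourhood of $s$.
\end{proposition}

\begin{proof}
We construct Lebesgue-null sets which contain the fast lines, and in which $\cY$ remains for a while after each visit to such a line. Let $\beta^*:=\beta_1\vee\beta_2$, so that $\theta=\beta_1+\beta_2+\beta^*$. Since $\theta<1$, both measures $\mu_i$ are stable. Fix $K>1$ with $K^2<2-\theta$. For $k\ge0$ put
\[
u_k:=e^{-K^k},\qquad\ell_{i,k}:=u_k^{\beta_i},\qquad\cD_{i,k}:=\{y:\mu_i(\{y\})\ge u_k^{1-\beta_i}\}.
\]

\textbf{Step 1: the environment.} Let $J$ be an interval of length $6\ell_{i,k}$. By scaling, the laws of $\#(\cD_{i,k}\cap J)$ and of $u_k^{\beta_i-1}\mu_i(J\setminus\cD_{i,k})$ do not depend on $J$ or $k$. The first is a Poisson variable and the second is a Poisson sum of terms bounded by $1$, so both have all exponential moments. Each of them thus exceeds $K^{2k}$ with probability at most $Ce^{-K^{2k}}$. Fix $R\in\mathbb N$. Only $O(e^{K^k})$ such intervals with endpoints in $\ell_{i,k}\Z$ meet $[-R-3,R+3]$. By the Borel--Cantelli lemma there is a.s.\ a finite $\Gamma\ge1$ such that
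\begin{equation}\label{eq:good.env}
\#(\cD_{i,k}\cap J)\le\Gamma K^{2k},\qquad\mu_i(J\setminus\cD_{i,k})\le\Gamma K^{2k}u_k^{1-\beta_i}
\end{equation}
for all $i,k$ and all intervals $J\subset[-R-3,R+3]$ of length at most $5\ell_{i,k}$. We fix such an environment.

\textbf{Step 2: a null set.} Fix $k_0\ge0$, and define for $k\ge k_0$ the closed sets
\[
N_k:=\{y\in\R^2:\operatorname{dist}(y_i,\cD_{i,k})\le2\ell_{i,k+1}\text{ for some }i\},\qquad F_k:=[-R,R]^2\cap\bigcap_{k_0\le j<k}N_j .
\]
Call a translate of $[0,\ell_{1,k}]\times[0,\ell_{2,k}]$ a $k$-box, and let $M_k$ be the least number of $k$-boxes which cover $F_k$. The set $N_k$ is a union of horizontal and vertical strips. By \eqref{eq:good.env}, a $k$-box of the cover meets at most $2\Gamma K^{2k}$ of them. Its intersection with one strip is covered by at most $8(u_k/u_{k+1})^{\beta^*}$ boxes of level $k+1$. Hence $M_{k+1}\le16\Gamma K^{2k}(u_k/u_{k+1})^{\beta^*}M_k$, and so, as $k\to\infty$,
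\[
M_k\le e^{O(k^2)}u_k^{-\beta^*}=u_k^{-\beta^*-o(1)}.
\]
The area of $F_k$ is at most $M_ku_k^{\beta_1+\beta_2}$, which tends to $0$. Therefore $F_\infty:=\bigcap_kF_k$ is closed and Lebesgue-null. By Proposition \ref{prop:clock}, $\int\one_{F_\infty}(\cY)\,d\cU=0$ a.s.

\textbf{Step 3: only finitely many of the sets $F_k\setminus F_{k+1}$ are visited.} For a box $J_1\times J_2$ in the cover of $F_k$, let $J_i'$ be the interval with the same centre as $J_i$ and three times its length. Let $G_k$ be the union, over the cover, of the sets $(J_1'\setminus\cD_{1,k})\times(J_2'\setminus\cD_{2,k})$. By \eqref{eq:good.env},
\[
(\mu_1\otimes\mu_2)(G_k)\le M_k\,\Gamma^2K^{4k}u_k^{2-\beta_1-\beta_2}\le u_k^{2-\theta-o(1)}.
\]
Fix $0<s_0<S$, and call the multiples of $u_{k+2}=u_k^{K^2}$ in $[s_0,S+1]$ the $k$-grid. By \eqref{eq:density}, the probability that $\cY(t)\in G_k$ for some $t\le\tau_{R+1}$ in the $k$-grid is at most $u_k^{2-\theta-K^2-o(1)}$. This is summable, so a.s.\ that event occurs for only finitely many $k$.

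Suppose that $\cY(r)\in F_k\setminus F_{k+1}=F_k\setminus N_k$ for some $r\in[s_0,S\wedge\tau_R]$, and let $t$ be the next time in the $k$-grid. Choose $b_i\in(\beta_i/K,\beta_i)$. By Lemma \ref{lem:Y}, for $k$ larger than a random threshold which does not depend on $r$, we have $t\le\tau_{R+1}$ and
\[
|\cY_i(t)-\cY_i(r)|\le Cu_{k+1}^{Kb_i}\le\ell_{i,k+1},\qquad i=1,2.
\]
Since $\cY(r)\notin N_k$, it follows that $\cY_i(t)\notin\cD_{i,k}$ for both $i$, and hence that $\cY(t)\in G_k$. Thus there is a.s.\ a $k_1\ge k_0$ such that, during $[s_0,S\wedge\tau_R]$, the process $\cY$ does not visit $\bigcup_{k\ge k_1}(F_k\setminus F_{k+1})=F_{k_1}\setminus F_\infty$.

\textbf{Step 4: conclusion.} Almost surely, the conclusions of Steps 2 and 3 hold for all integers $R,k_0$ and all rationals $s_0,S$. Let $s>0$ be such that $\cY_i(s)$ is an atom of $\mu_i$. Choose the parameters so that $s_0<s<S\wedge\tau_R$ and $\cY_i(s)\in\cD_{i,k_0}$. The sets $\cD_{i,j}$ increase with $j$, so $\cY(s)$ is interior to every $N_j$ with $j\ge k_0$, and hence to $F_{k_1}$. By continuity $\cY$ stays in $F_{k_1}$ on a neighbourhood of $s$. By Step 3 it stays in $F_\infty$ there, and by Step 2 the clock $\cU$ is constant there.
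\end{proof}

\subsection{Conclusion for the original model}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $n=T^{1/\kappa}$, so that $h_i=T^{-\gamma_i}$. By Lemma \ref{lem:decouple}, \eqref{eq:rescaled} and a change of variables,
\[
\big(X^{(T)},A^{(T)}\big)=\big(Y^n,(Q_1^n,Q_2^n)\big)\circ(U^n)^{-1}.
\]
We work in a coupling which is a.s.\ admissible. For almost every environment, Lemma \ref{lem:stone} and Proposition \ref{prop:clock} show that $(Y^n,Q_1^n,Q_2^n,U^n)\to(\cY,\sigma_1,\sigma_2,\cU)$ locally uniformly in $P$-probability. Passing to subsequences, we may assume that this convergence is almost sure.

1. As $\cU$ is unbounded, $(U^n)^{-1}(t)\to\cU^{-1}(t)$ at every continuity point $t$ of $\cU^{-1}$. At such points $(X^{(T)}(t),A^{(T)}(t))\to(Z(t),\Delta(t))$. The $\mathbf P$-probability that $\cU^{-1}$ jumps at $t>0$ is positive for at most countably many $t$. By self-similarity it does not depend on $t$, so it is zero. Also $\cU^{-1}(0)=0$. This proves the convergence. By the second part of Proposition \ref{prop:clock}, the set $\{t:Z_i(t)=0\}$ has Lebesgue measure $\int\one_{\{\cY_i=0\}}\,d\cU=0$. Fubini's theorem and self-similarity give $\mathbf P(Z_i(t)=0)=0$ for every $t>0$.

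2. By Propositions \ref{prop:super} and \ref{prop:critical}, $\cU^{-1}$ is continuous. Hence $(U^n)^{-1}\to\cU^{-1}$ locally uniformly, and so $(X^{(T)},A^{(T)})\to(Z,\Delta)$ locally uniformly. If $\theta_1>1$, evaluate \eqref{eq:Lambda} at $s=\cU^{-1}(t)$. This shows that $L^{Z_2}(t,y):=\Lambda(\cU^{-1}(t),y)$ is an occupation density of $Z_2$, and gives the formula for $\Delta_1$.

3. The clock is not constant in any neighbourhood of $\cU^{-1}(t)$, and a.s.\ $0$ is not an atom. By Proposition \ref{prop:sub}, $Z_i$ thus avoids the atoms of $\mu_i$. These are dense, and $Z_i(t)\neq Z_i(0)$ for all rational $t>0$, so $Z_i$ is discontinuous on every interval $[0,t]$. Being c\`adl\`ag, it has jumps accumulating at $0$.

For fixed $s>0$, \eqref{eq:density} shows that $\cY_2(s)$ is a.s.\ an atom of $\mu_2$. Since $\sigma_1$ and $\cY_2$ are independent under $P$, a.s.\ this holds for $d\sigma_1$-almost every $s$. Hence $d\sigma_1$ is carried by the intervals of constancy of $\cU$, and its image under $\cU$ is purely atomic. The distribution function of this image is $\Delta_1$. The same argument applies to $\Delta_2$.

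For the last claim we use the following necessary condition, see \cite[Section 12.12]{Whitt}. If a sequence of real processes is $M_1$-tight, in particular if it is $J_1$-tight, then
\[
\operatorname{osc}_\delta(x):=\sup\big\{\operatorname{dist}\big(x(t_2),[x(t_1),x(t_3)]\big):\ t_1<t_2<t_3\le1,\ t_3-t_1\le\delta\big\}
\]
tends to $0$ in probability as $\delta\to0$, uniformly along the sequence. The continuous process $\cY_i$ visits atoms at arbitrarily small times, so there is a.s.\ an interval on which $\cU$ is constant and less than $1$. As $\sigma_i$ is strictly increasing, $\cY_i=B_i\circ\sigma_i$ is not monotone on that interval. The interval therefore contains times $s_1<s_2<s_3$ with $\xi:=\operatorname{dist}(\cY_i(s_2),[\cY_i(s_1),\cY_i(s_3)])>0$. The times $t_j=U^n(s_j)$ have a common limit less than $1$, and $X_i^{(T)}(t_j)=Y_i^n(s_j)\to\cY_i(s_j)$. So $\liminf_T\operatorname{osc}_\delta(X_i^{(T)})\ge\xi$ for every $\delta>0$. This applies to a subsequence of any sequence $T\to\infty$, and rules out tightness.
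\end{proof}

\subsection{Scaling limit of the constant speed random walk}\label{sec:csrw}

Let $\hat X$ be the walk whose rates at $x$ are those of $X$ divided by $H(x_2)+V(x_1)$. No condition on $\kappa$ is needed now. By symmetry we may assume $\alpha_1\le\alpha_2$.

\begin{theorem}\label{thm:csrw}
Let $\hat X^{(T)}(t):=\big(T^{-1/2}\hat X_1(Tt),\,T^{-\beta_2/(2\beta_1)}\hat X_2(Tt)\big)$. As $T\to\infty$, in $D([0,\infty),\R^2)$,
\[
\hat X^{(T)}\Longrightarrow
\begin{cases}
(B_1,\ B_2\circ\sigma_2\circ\Sigma_1)&\text{if }\alpha_1<\alpha_2,\\
\cY\circ(\sigma_1+\sigma_2)^{-1}&\text{if }\alpha_1=\alpha_2.
\end{cases}
\]
\end{theorem}

\begin{remark}
For stable $H$ and integrable $V$ bounded below, this is due to \cite[Theorem 4.11]{DEA}. If $\theta\ge1$, then $\sigma_2\circ\Sigma_1=\Delta_2\circ\Delta_1^{-1}$, which is the form conjectured there for $\alpha_1<\alpha_2<1$.
\end{remark}

\begin{proof}
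As in Lemma \ref{lem:decouple}, $\hat X$ is the time change of $Y$ by the inverse of $\int_0^s\big(1/V(Y_1)+1/H(Y_2)\big)dr$. With $T=n^{2\beta_1}$, \eqref{eq:rescaled} gives
\[
\hat X^{(T)}=Y^n\circ\big(Q_1^n+n^{2\beta_2-2\beta_1}Q_2^n\big)^{-1}.
\]
By Lemma \ref{lem:stone}, the clock in brackets converges to $\sigma_1$ if $\alpha_1<\alpha_2$, and to $\sigma_1+\sigma_2$ if $\alpha_1=\alpha_2$. Both limits are increasing homeomorphisms of $[0,\infty)$, so the inverses and the compositions converge locally uniformly.
\end{proof}

\section{Appendix}

In the first three subsections we deal with one coordinate and drop the index $i$.

\subsection{Lower bounds on volumes}\label{app:volume}

\begin{proof}[Proof of Lemma \ref{lem:coupling}]
Let $\phi(z):=\EE[e^{-zw(0)}]$. By (H2), $\phi(z)\le e^{-cz^\alpha}$ for $z\le1$. By (H1), $\phi(z)\le C_pz^{-p}$ for all $p$. For $m\ge1$ and $u>0$ put $z=1/(um^{1/\alpha})$. Then
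\[
\PP\big(w(1)+\dots+w(m)\le um^{1/\alpha}\big)\le e\,\phi(z)^m\le C_pu^p .
\]
Indeed, $\phi(z)^m\le e^{-cu^{-\alpha}}$ if $z\le1$, while $\phi(z)^m\le C_pu^pm^{p/\alpha}\phi(1)^{m-1}$ if $z>1$.

Given $b<\beta$, write $1/b-1=1/\alpha+\epsilon$ with $\epsilon>0$, and take $p>1/\epsilon$. Consider the blocks $h\{k2^j,\dots,(k+1)2^j-1\}$, $j\ge0$, which meet $[-R,R]$ and have size $r_j:=2^jh\le4R$. Note that $n^{\beta-1}=h^{1/\alpha}$. The probability that one of these blocks has $\mu^n$-mass at most $\delta r_j^{1/\alpha+\epsilon}$ is therefore bounded by
\[
\sum_{j:\,r_j\le4R}\frac{CR}{r_j}\,C_p(\delta r_j^\epsilon)^p\le C\delta^p,
\]
uniformly in $n$. A closed interval $I$ with $|I|\ge h$ contains at least $|I|/(2h)$ sites, and hence a block of size at least $|I|/8$. So if $c^n_{R,b}$ is the best constant in (E2) at scale $n$, the variables $1/c^n_{R,b}$, $n\geq1$, are tight.

By the stable limit theorem or the law of large numbers, $\mu^n\to\mu$ in law for the vague topology. Along a subsequence, the two measures and the variables $1/c^n_{R,b}$, for both coordinates, integer $R$ and rational $b$, converge jointly in law. Skorohod's representation theorem gives the first part.

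Passing to the limit in (E2), we see that a.s.\ $\mu(I)\ge c|I|^{1/b-1}$ for all closed intervals $I\subset[-R,R]$, with a random $c=c(R,b)>0$. In the second part, $\mu^n(I)$ is either the $\mu$-mass of an interval of length at least $|I|/2$ within distance $1$ of $I$, or is at least $c|I|$. This gives (E2). Property (E1) is immediate in the first case, and follows from the strong law of large numbers in the second.
\end{proof}

\subsection{Quenched heat kernel estimates}\label{app:kernel}

The Dirichlet form of $Y^n$ on $L^2(\mu^n)$ is $\cE$ below, and the inequality is Cauchy--Schwarz:
\begin{equation}\label{eq:resistance}
\cE(f):=\frac1h\sum_{y\in h\Z}(f(y+h)-f(y))^2,\qquad|f(y)-f(y')|^2\le|y-y'|\,\cE(f).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Let $f:=p_t(x,\cdot)$ with $|x|<R$, and $r:=t^b$. We have $\int f\,d\mu^n\le1$, and $\cE(f)\le f(x)/t$ by the spectral theorem. We apply (E2) on a bounded interval large enough to contain all the intervals below.

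\textbf{Proof of \eqref{eq:p}.} By (E2) each site has mass at least $ch^{1/b-1}$. If $r<h$, this gives $f(x)\le Ch^{1-1/b}\le Ct^{b-1}$. If $r\ge h$, there is a site $y\in[x,x+r]$ with $f(y)\le1/\mu^n([x,x+r])\le Ct^{b-1}$. By \eqref{eq:resistance}, $f(x)\le Ct^{b-1}+(t^{b-1}f(x))^{1/2}$, so again $f(x)\le Ct^{b-1}$. The first bound follows because $p_t(x,y)^2\le p_t(x,x)p_t(y,y)$. The second follows from \eqref{eq:resistance} and $\cE(f)\le Ct^{b-2}$.

\textbf{Unimodality.} The function $f$ is first non-decreasing and then non-increasing. This is an instance of the variation diminishing property of birth and death chains \cite{KM}; here is a direct proof. If $\mathcal L$ is the generator of the killed walk, $f$ is a multiple of $\lim_m(1+t\mathcal L/m)^m\one_{\{x\}}$. Label the sites by integers. It suffices to show that
\[
\tilde g(k):=g(k)+\epsilon_k\big(g(k+1)-2g(k)+g(k-1)\big),\qquad0\le\epsilon_k\le1/4,
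\]
is unimodal whenever $g$ is (we take $\epsilon_k=0$ outside $(-R,R)$). The increments $d(k)=g(k+1)-g(k)$ are transformed into
\[
\tilde d(k)=(1-\epsilon_k-\epsilon_{k+1})d(k)+\epsilon_{k+1}d(k+1)+\epsilon_kd(k-1).
\]
Suppose that $d(k)\ge0$ for $k<j$ and $d(k)\le0$ for $k\ge j$. Then $\tilde d(k)\ge0$ for $k\le j-2$ and $\tilde d(k)\le0$ for $k\ge j+1$. With $u=d(j-1)\ge0$ and $v=-d(j)\ge0$, we have $\tilde d(j-1)\ge u/2-v/4$ and $\tilde d(j)\le u/4-v/2$. So $\tilde d(j-1)<0<\tilde d(j)$ would force $2u<v$ and $2v<u$, which is impossible. Hence $\tilde g$ is unimodal.

\textbf{Proof of \eqref{eq:q}.} If $r<h$, then $q_t(x)\le\max_{(-R,R)}\rho^n\le Ch^{2-1/b}\le Ct^{2b-1}$, since $b<1/2$. Let $r\ge h$. By unimodality, each level set $J=\{f>a\}$, $a>0$, consists of consecutive sites. Cut it into blocks of $\lceil r/h\rceil$ sites and one shorter remainder. Each piece has $\lambda^n$-mass at most $2r$, and each full block has $\mu^n$-mass at least $cr^{1/b-1}$. Thus $\lambda^n(J)\le2r+Cr^{2-1/b}\mu^n(J)$. Integrating over $0<a<\max f$ gives
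\[
q_t(x)\le2r\max f+Cr^{2-1/b}\le Ct^{2b-1}.
\]
For the second bound, note that $\int\psi_k\,d\lambda^n\le3\eta$, and that $\int\psi_k\,d\mu^n\ge c\eta^{1/b-1}$ if the support of $\psi_k$ meets $[-R,R]$. So $q_t^\eta(x)\le C\eta^{2-1/b}$, which is at most $Ct^{2b-1}$ when $r\le\eta$. In general,
\[
q_t(x)-q_t^\eta(x)=\sum_k\Big(\int\psi_k\,d\lambda^n\Big)\bigg(\frac{\int f\psi_k\,d\lambda^n}{\int\psi_k\,d\lambda^n}-\frac{\int f\psi_k\,d\mu^n}{\int\psi_k\,d\mu^n}\bigg).
\]
The last bracket is bounded by the oscillation of $f$ on $\{\psi_k>0\}$. These oscillations add up to at most twice the total variation of $f$, that is, to at most $4\max f$. Hence $|q_t(x)-q_t^\eta(x)|\le C\eta t^{b-1}$, which is the required bound when $r>\eta$.
\end{proof}

\subsection{An annealed heat kernel estimate}

\begin{lemma}\label{lem:annealed}
Assume $\alpha<1$, and let $\mathsf p_t(x,y):=P_x(Y(t)=y)/w(y)$ for the unscaled walk on $\Z$. For all $t>0$ and all finite intervals $I\subset\Z$,
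\[
\EE\Big[\sum_{x,y\in I}\mathsf p_t(x,y)\,\Big|\,(w(k))_{k<\min I}\Big]\le C\,\#I\,(1+t)^{2\beta-1}.
\]
Consequently $\mathbf E[1/w(Y(t))]\le C(1+t)^{2\beta-1}$.
\end{lemma}

\begin{proof}
Let $P_t$ be the semigroup of $Y$, which is self-adjoint on $\ell^2(w)$. Put $f:=\one_I/w$, $g:=P_tf$ and
\[
\Phi:=\sum_{x,y\in I}\mathsf p_t(x,y)=\langle f,P_tf\rangle_w=\sum_{x\in I}g(x).
\]
For $t\le1$ it is enough to use $\Phi\le\langle f,f\rangle_w=\sum_I1/w$ and (H1). Let $t\ge1$. By the spectral theorem, $\sum wg^2\le\Phi$ and $\sum_j(g(j+1)-g(j))^2\le\Phi/t$.

Put $M:=t^{1-\beta}$ and $\pi:=\PP(w(0)\ge M)\ge ct^{-\beta}$. Let $z(x)$ be the first site $z\ge x$ with $w(z)\ge M$, and let $m_z:=\#\{x\in I:z(x)=z\}$ and $l_j:=\#\{x\in I:x\le j<z(x)\}$. Moving each $x\in I$ to $z(x)$, and then using Cauchy--Schwarz, we get
\[
\Phi=\sum_zm_zg(z)-\sum_jl_j\big(g(j+1)-g(j)\big)\le\Big(\frac\Phi M\sum_zm_z^2\Big)^{1/2}+\Big(\frac\Phi t\sum_jl_j^2\Big)^{1/2}.
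\]
Thus $\Phi\le\frac2M\sum m_z^2+\frac2t\sum l_j^2$. This bound depends only on $(w(k))_{k\ge\min I}$, and
\[
\EE\sum_zm_z^2=\sum_{x,x'\in I}(1-\pi)^{|x-x'|}\le\frac{2\#I}\pi,\qquad\EE\sum_jl_j^2=\sum_{x,x'\in I}\ \sum_{j\ge x\vee x'}(1-\pi)^{j-(x\wedge x')+1}\le\frac{2\#I}{\pi^2}.
\]
Both $1/(M\pi)$ and $1/(t\pi^2)$ are at most $Ct^{2\beta-1}$, which proves the first claim. By stationarity, $\EE[\Phi]/\#I=\sum_y(1-|y|/\#I)_+\EE[\mathsf p_t(0,y)]$. As $\#I\to\infty$, this increases to $\sum_y\EE[\mathsf p_t(0,y)]=\mathbf E[1/w(Y(t))]$.
\end{proof}

\subsection{Moments of additive functionals}

The following is a standard signed variant of Khas'minskii's lemma \cite{Kh}.

\begin{lemma}\label{lem:AF}
Let $\xi$ be a continuous-time Markov chain on a finite set, possibly killed, and let $W(s):=\int_0^sf(\xi(r))\,dr$, where $f$ vanishes at the cemetery. Suppose that $|E_x[W(s)]|\le a$ for all $x$ and $s\le S$, and that $E_x\int_0^S|f(\xi(r))|\,dr\le m$ for all $x$. Then, for $p\ge1$ and a constant $C_p$ depending only on $p$,
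\[
\Big\|\sup_{s\le S}|W(s)|\Big\|_{L^p(P_x)}\le C_p\sqrt{am}.
\]
\end{lemma}

\begin{proof}
We may assume $0<a\le m$. By the Markov property,
\[
E_x[W(S)^2]=2E_x\int_0^Sf(\xi(r))\,E_{\xi(r)}[W(S-r)]\,dr\le2am.
\]
The martingale $E_x[W(S)\,|\,\xi(r),\,r\le s]$ differs from $W(s)$ by at most $a$. By Doob's inequality, $E_x[\sup_{s\le S}|W(s)|]\le a+2\sqrt{2am}\le4\sqrt{am}$. So $|W|$ reaches $8\sqrt{am}$ by time $S$ with probability at most $1/2$, from any starting point. As $W$ is continuous, the strong Markov property gives $P_x(\sup_{s\le S}|W(s)|\ge8k\sqrt{am})\le2^{-k}$ for all $k\ge1$.
\end{proof}

\end{document}
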